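\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{P\'olya's inequality and sharp constants in horn-shaped regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet Laplacian on the horns $|x|^{d-1}|y|^\nu<1$, which have infinite volume. Geisinger and Weidl showed that its Riesz means of order $\sigma\ge3/2$ are bounded by their leading asymptotic term. We prove this bound for all $\sigma\ge0$ and all energies, in every dimension, if $\nu$ is close to one. In the plane the order $3/2$ can be lowered for every $\nu>1$.

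The bound does not extend to all $\nu$ and $\sigma$. In the plane it fails for the counting function if $\nu\ge9/4$, and for $\sigma\le11/10$ if $\nu$ is large. For large $\nu$ we show that the best constant for the counting function is determined by the ground state.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $m=d-1$ and $\nu>1$, and let $0<\lambda_1<\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian on the horn-shaped region
$$
\Omega_\nu=\{(x,y)\in\R^{m}\times\R:\ |x|^{m}|y|^\nu<1\}.
$$
We are interested in uniform upper bounds on the Riesz means
$$
R_\sigma(\La)=\sum_{\lambda_r<\La}(\La-\lambda_r)^\sigma,\qquad\sigma\ge0,
$$
and above all on the counting function $R_0(\La)$.

On a domain of finite volume the Weyl term is an upper bound for $\sigma\ge1$, by the inequality of Berezin, Li and Yau \cite{Ber72,LY83}. P\'olya conjectured the same for $\sigma=0$ and proved it for tiling domains \cite{Pol61}. His conjecture is now known for balls \cite{FLPS23} and, by recent work of Tang and Wang \cite{TW26}, for bounded simply connected planar domains.

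For $\Omega_\nu$ the Weyl term is infinite. Its role is taken by $C^{cl}_\sigma\La^{\sigma+p}$, where
$$
p=\frac{m+\nu}2,\qquad
C^{cl}_\sigma=\frac{\zeta(\nu)}{2^{m}}\Big(\frac2\pi\Big)^\nu
\frac{\Gamma(\frac\nu2+1)\,\Gamma(\sigma+1)}{\Gamma(\frac m2+1)\,\Gamma(\sigma+p+1)},
$$
see Simon \cite{Sim83} for $d=2$. Using the operator-valued Lieb--Thirring inequality of \cite{LW00}, Geisinger and Weidl \cite[Proposition 2.1]{GW11} proved the following. If the sections $x=\mathrm{const}$ of a domain are intervals of length $\ell(x)$, then for $\sigma\ge3/2$ its Riesz means satisfy
\begin{equation}\label{eq:slice}
R_\sigma(\La)\le\frac{\Gamma(\sigma+1)}{(4\pi)^{m/2}\Gamma(\sigma+\frac m2+1)}
\int_{\R^m}\sum_{j\in\N}\Big(\La-\frac{\pi^2j^2}{\ell(x)^2}\Big)_+^{\sigma+m/2}dx .
\end{equation}
For $\Omega_\nu$ this is their sharp estimate \cite[Theorem 3.2]{GW11},\footnote{In the arXiv version the constant is printed with an extra factor $1/(d-1)$. The integral in \eqref{eq:slice} has the value given here. For $d=2$ there is no difference.}
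\begin{equation}\label{eq:main}
R_\sigma(\La)\le C^{cl}_\sigma\La^{\sigma+p}\qquad\text{for all }\La>0 .
\end{equation}
For $\sigma=0$ they obtained it up to a constant factor, which exceeds $2$ in the plane. The sharp one-dimensional Lieb--Thirring inequalities for $\sigma=1$ \cite{RS26} and for $1/2<\sigma<3/2$ \cite{Ope26} can now be inserted into their argument. They too leave a factor larger than one, for instance $2/\sqrt3$ at $\sigma=1$. As far as we know, \eqref{eq:main} has not been proved for any $\nu$ with $\sigma<3/2$.

Both sides of \eqref{eq:main} obey the Aizenman--Lieb identity \cite{AL78}
\begin{equation}\label{eq:al}
R_\sigma(\La)=\frac1{B(\sigma'+1,\sigma-\sigma')}\int_0^\La(\La-t)^{\sigma-\sigma'-1}R_{\sigma'}(t)\,dt,\qquad0\le\sigma'<\sigma .
\end{equation}
Hence there is a critical order $\sigma_*(\nu)\le3/2$ such that \eqref{eq:main} holds above it and fails below it. The analogue of P\'olya's conjecture would be $\sigma_*=0$, and the analogue of the Berezin inequality would be $\sigma_*\le1$.

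Here we show that the first statement is true in every dimension if $\nu$ is close to one (Theorem \ref{thm:polya}), and that both are false in general. In the plane we obtain the following picture.
\begin{itemize}
\item For $1<\nu\le11/10$ we have $\sigma_*(\nu)=0$.
\item For every $\nu>1$ we have $\sigma_*(\nu)<3/2$, and P\'olya's inequality holds for all but finitely many eigenvalues (Corollary \ref{cor:below}).
\item For $\nu\ge9/4$ the first eigenvalue violates P\'olya's inequality, and for large $\nu$ we have $\sigma_*(\nu)\ge11/10$ (Theorem \ref{thm:fail}).
\item For large $\nu$ the optimal bound is $R_0(\La)\le(\La/\lambda_1)^p$ (Theorem \ref{thm:large}).
\end{itemize}
We also bound the counting function with the sharp leading constant in the critical case $\nu=1$, $d=2$. The best constant for intermediate $\nu$ remains open, and our bound $\sigma_*<3/2$ is not quantitative. For $d\ge3$ we treat only $\nu$ close to one.

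The second item rests on an upper bound with a negative second term (Theorem \ref{thm:two}). Asymptotics with sharp remainders in such cusps were obtained microlocally by Ivrii, see \cite[Section 3.2.2]{Ivr16}, and further terms of the heat trace were computed by Steiner and Trillenberg \cite{ST90}. We therefore do not claim the high-energy content of Theorem \ref{thm:two} as new. We give a direct proof of it, and our main concern is with inequalities valid at all energies.

Section \ref{sec:one} contains two one-dimensional estimates which replace \eqref{eq:slice} at $\sigma=0$. In Section \ref{sec:sharp} we prove the bounds with the semiclassical constant. Section \ref{sec:ground} deals with the regime governed by the ground state.

\section{Reduction to one dimension}\label{sec:one}

We first count the bound states of a matrix Schr\"odinger operator. The method is the matrix Pr\"ufer transformation, see \cite[Chapter 10]{Atk64}. We choose its scale so that the error does not grow with the number of closed channels. In this section $C$ denotes absolute constants.

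\begin{pro}\label{pro:phase}
Let $V$ be a $C^1$ function on $[a,b]$ whose values are real symmetric $n\times n$ matrices with eigenvalues $v_1\ge\dots\ge v_n$. Let $\delta>0$ be a $C^1$ function with $\|V'\|\le\delta^3$ and $|\delta'|\le\delta^2$. Then the number $N$ of negative Dirichlet eigenvalues of $-d^2/ds^2-V$ satisfies
$$
N\le\frac1\pi\int_a^b\tr V_+^{1/2}\,ds+C\int_a^b\sum_{j=1}^n\frac{\delta^3}{|v_j|+\delta^2}\,ds .
$$
\end{pro}

\begin{proof}
Fix a smooth increasing function $\varphi>0$ with $\varphi(t)=\sqrt t$ for $t\ge2$ and $\varphi(t)=1/|t|$ for $t\le-2$. Put $B=\delta\,\varphi(V/\delta^2)$ and $t_j=v_j/\delta^2$. Let $Y''=-VY$, $Y(a)=0$, $Y'(a)=1$, and set $Z=Y'+iBY$. Since $Y^TY'$ is symmetric and $B>0$, the matrix $Z$ is invertible. Let $\theta$ be the continuous argument of $\det Z$ with $\theta(a)=0$.

By the Morse index theorem, $N$ is the sum of $\dim\ker Y(s)$ over the finitely many conjugate points $s\in(a,b)$. Away from these points $M=B^{-1/2}Y'Y^{-1}B^{-1/2}$ is symmetric and $Z=B^{1/2}(M+i)B^{1/2}Y$. Thus $\theta-\tr\operatorname{arccot}M$ is locally constant, where $\operatorname{arccot}$ takes values in $(0,\pi)$. This constant is zero near $a$. At a conjugate point of multiplicity $r$ exactly $r$ eigenvalues of $M$ pass from $-\infty$ to $+\infty$, so the constant increases by $r\pi$. Hence $\pi N\le\theta(b)$.

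From $Z'=iBZ+(B^2-V+iB')Y$ we get
\begin{equation}\label{eq:theta}
\theta'=\tr B-\tr DP+\tr TMP,
\end{equation}
where $D=B-VB^{-1}$, $T=B^{-1/2}B'B^{-1/2}$ and $P=(1+M^2)^{-1}$. Fix $s$ and use an orthonormal eigenbasis $(\mathbf e_l)$ of $V(s)$. Then $B$ and $D$ are diagonal, and
$$
T_{jl}=\frac{f(t_j,t_l)}{\delta^2}\,V'_{jl}+\mathbf 1_{j=l}\,\frac{\delta'}\delta\Big(1-\frac{2t_l\varphi'(t_l)}{\varphi(t_l)}\Big),\qquad
f(t,t')=\frac{\varphi(t)-\varphi(t')}{(t-t')\sqrt{\varphi(t)\varphi(t')}} .
$$
The last bracket is bounded and vanishes for $t_l\ge2$.

We claim that $0\le f(t,t')\le C/(1+t'_+)$ for $t\ge t'$. If $t'\ge2$, then $f\le1/(2t')$. If $-4\le t'\le2$, we use that $\varphi$ is Lipschitz and bounded below on $[-4,\infty)$. If $t'\le-4$ and $t\le t'/2$, then $f=(tt')^{-1/2}$. If $t'\le-4$ and $t\ge t'/2$, then $f^2\le\varphi(t)|t'|/(t-t')^2\le C$.

Since $\sum_j|V'_{jl}|^2\le\delta^6$, the vectors $\mathbf c_l=T_{ll}\mathbf e_l+2\sum_{j<l}T_{jl}\mathbf e_j$ satisfy $|\mathbf c_l|\le C\delta/(1+(t_l)_+)$. By symmetry $\tr TMP=\sum_l\langle\mathbf c_l,MP\mathbf e_l\rangle$, and $(MP)^2\le P\le1$. So \eqref{eq:theta} gives
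$$
\theta'\le\sum_l\big(B_{ll}-D_{ll}P_{ll}+|\mathbf c_l|\sqrt{P_{ll}}\,\big).
$$
For $t_l\ge2$ we have $D_{ll}=0$, and the $l$-th term is at most $\sqrt{v_l}+C\delta/t_l$. For $|t_l|\le2$ it is at most $C\delta$. For $t_l\le-2$ we have $D_{ll}\ge\delta t_l^2$, and completing the square gives the bound $\delta/|t_l|+C\delta/t_l^2$. In all cases the term is at most $\sqrt{(v_l)_+}+C\delta/(1+|t_l|)$. Integration completes the proof.
\end{proof}

Next we estimate the trace over a cross-section. For $\mu>0$ put
$$
g(\mu)=\sum_{j\in\N}\Big(1-\frac{j^2}{\mu^2}\Big)_+^{1/2},\qquad h(\mu)=g(\mu)-\frac\pi4\mu .
$$
With the probability measure $d\varpi(r)=-d\sqrt{1-r^2}$ on $(0,1)$ we have
\begin{equation}\label{eq:h}
h(\mu)=\int_0^1\big(\lfloor\mu r\rfloor-\mu r\big)\,d\varpi(r)\in[-1,0].
\end{equation}

\begin{lem}\label{lem:trace}
Let $q>0$ be a Lipschitz function on an interval of length $\pi$, first non-decreasing and then non-increasing, with mean value $\mu^2$. Assume that $\max q-\min q\le\eps\mu^2$ with $0<\eps\le1/16$. Then, with Dirichlet conditions,
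$$
\tr\Big(\frac{d^2}{d\eta^2}+q\Big)_+^{1/2}\le\mu g(\mu)+C\mu\sqrt\eps\,\ln(2+\mu).
$$
\end{lem}

\begin{proof}
For $\mu\le1/2$ the trace vanishes, so let $\mu>1/2$. Let $v_1>v_2>\dots$ be the eigenvalues and let $n(t)$ count those with $v_j\ge t^2$. The trace equals $\int_0^\infty n(t)\,dt$. Put
$$
\Theta(t)=\frac1\pi\int(q-t^2)_+^{1/2}d\eta,\qquad M=\eps\mu^2,\qquad z=\mu^2-t^2 .
$$
If $K>0$ is Lipschitz and $K^2\ge q-t^2$, the Pr\"ufer angle defined by $\tan\theta=Ku/u'$ satisfies $\theta'\le K+|K'|/(2K)$. The choices $K^2=\max(q-t^2,1)$ and $K^2=q-t^2$ give
\begin{equation}\label{eq:pruefer}
n(t)\le\Theta(t)+C\ln(2+\mu),\qquad\quad n(t)\le\Theta(t)+M/z\quad\text{if }z\ge2M .
\end{equation}

Suppose first that $\mu\eps\le1$. We always have $v_j\le\mu^2-j^2+M$. If $v_j>0$ and $j^2\ge4M$, then $z=\mu^2-v_j\ge3j^2/4$, and \eqref{eq:pruefer} with Jensen's inequality gives $j\le\sqrt z+M/z$. Hence every positive eigenvalue satisfies
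$$
v_j\le\mu^2-j^2+d_j,\qquad d_j=\begin{cases}M,&j^2<4M,\\3M/j,&j^2\ge4M.\end{cases}
$$
So $\sqrt{v_j}$ exceeds $(\mu^2-j^2)_+^{1/2}$ by at most $\sqrt{d_j}$, and for $j<\mu$ also by at most $d_j(\mu^2-j^2)^{-1/2}$. The indices $j\le\mu/2$ contribute at most $C(M^{3/2}+M\ln(2+\mu))/\mu$ to the total excess. For $j>\mu/2$ we have $d_j\le6\mu\eps\le6$. Thus the indices $\mu/2<j\le\mu-1$ contribute at most $C\mu\eps$, and the boundedly many remaining ones at most $C\sqrt{\mu\eps}$. These bounds are all at most $C\mu\sqrt\eps\ln(2+\mu)$.

Now suppose that $\mu\eps>1$, and put $t_1=\mu(1-\sqrt\eps)^{1/2}$. For $t>t_1$ we use the first bound in \eqref{eq:pruefer}. It is needed only on an interval of length $C\mu\sqrt\eps$, beyond which $n=0$. For $t<t_1$ the second bound gives
$$
n\le\lfloor\Theta+\sqrt\eps\rfloor=\Theta+\sqrt\eps-\tfrac12-\psi(\Theta+\sqrt\eps),\qquad\psi(u)=u-\lfloor u\rfloor-\tfrac12 .
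$$
On $(0,t_1)$ the function $-\Theta'$ is increasing and at least $t/(2\mu)$. Since $\psi$ has a bounded primitive, the second mean value theorem, applied on $(\sqrt\mu,t_1)$, yields $|\int_0^{t_1}\psi(\Theta+\sqrt\eps)\,dt|\le C\sqrt\mu$. As $\int_0^\infty\Theta\,dt=\pi\mu^2/4$ and $\sqrt\mu<\mu\sqrt\eps$, the trace is at most
$$
\frac\pi4\mu^2-\frac\mu2+C\mu\sqrt\eps\ln(2+\mu).
$$
The same treatment of $\psi$ shows that $\mu g(\mu)=\int_0^\mu\lfloor\sqrt{\mu^2-t^2}\rfloor\,dt\ge\frac\pi4\mu^2-\frac\mu2-C\sqrt\mu$, and the lemma follows.
\end{proof}

\section{Bounds with the semiclassical constant}\label{sec:sharp}

In the plane we have $C_0^{cl}=c_\nu$, where for $a>0$, $a\ne1$,
$$
c_a=\zeta(a)\,b(a)\Big(\frac2\pi\Big)^{a+1},\qquad
b(a)=\int_0^1\sqrt{1-t^{2/a}}\,dt=\frac{\Gamma(\frac a2+1)\Gamma(\frac32)}{\Gamma(\frac{a+3}2)} .
$$
Note that $c_a<0$ for $0<a<1$.

\subsection{Exponents close to one}

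\begin{thm}\label{thm:polya}
For every $d\ge2$ there is $\nu_d>1$ such that for $1<\nu\le\nu_d$, all $\sigma\ge0$ and all $\La>0$
$$
R_\sigma(\La)\le C^{cl}_\sigma\La^{\sigma+p}.
$$
In the plane one can take $\nu_2=11/10$.
\end{thm}

\begin{rem}
For $\sigma=0$ this is P\'olya's inequality $\lambda_r\ge(r/C_0^{cl})^{1/p}$, $r\in\N$. The constant cannot be lowered: Dirichlet instead of Neumann conditions on the cubes used below give $R_0(\La)\ge C_0^{cl}\La^p-o(\La^p)$.

The mechanism is that $C^{cl}_0\La^p$ allots states to the thin spike along the $y$-axis, which carries none. For $\nu$ close to one this surplus pays for all bracketing errors.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:polya}]
By \eqref{eq:al} it suffices to consider $\sigma=0$. We first note that
\begin{equation}\label{eq:gap}
\lambda_1\ge7/5 .
\end{equation}
Indeed, the projection of $\Omega_\nu$ onto the $(x_1,y)$-plane lies in the cross $\{\min(|x_1|,|y|)<1\}$. Since $\pi^2/4-7/5>1$, the integral of $|\nabla u|^2-\frac75|u|^2$ over an arm of the cross is at least the integral of $|u|^2$ over the base of that arm. On $(-1,1)^2$ the Laplacian with Robin parameter $1$ has lowest eigenvalue $2t^2$, where $t\tan t=1$. As $t>0.85$, this proves \eqref{eq:gap}.

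Put $\beta=1/\nu$ and measure lengths in units of $\pi/\sqrt\La$. Then $R_0(\La)$ is the number of eigenvalues below $\pi^2$ on $\{2|y|<J(x)\}$, where
$$
J(x)=\tau|x|^{-m\beta},\qquad\tau=2\big(\sqrt\La/\pi\big)^{1+m\beta}.
$$
If $\omega$ is $2^{-m}$ times the volume of the unit ball in $\R^m$, then
$$
C_0^{cl}\La^p=\omega\int_{\R^m}g_m(J(x))\,dx,\qquad g_m(J)=\sum_{j\in\N}(1-j^2/J^2)_+^{m/2}.
$$
We divide $\R^m$ into cubes and impose Neumann conditions over their faces.

Let $Q_0=(-1,1)^m$ and $J_0=2^{m\beta}\tau$. For $2|y|\ge J_0$ the sections $y=\mathrm{const}$ lie in the ball of radius $1/2$, so this part has no spectrum below $\pi^2$. Comparing the rest with the Neumann problem on $Q_0\times(-J_0/2,J_0/2)$, we see that $Q_0$ contributes at most
\begin{equation}\label{eq:centre}
\#\{(n,j)\in\N_0^m\times\N_0:\ |n|^2/4+j^2/J_0^2<1\}\le2^m(J_0+1).
\end{equation}
Any other cube $Q$, of side $w\ge1$ and with $J_Q=\sup_QJ$, contributes at most
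\begin{equation}\label{eq:cube}
\#\{(n,j)\in\N_0^m\times\N:\ |n|^2/w^2+j^2/J_Q^2<1\}\le\omega|Q|\,g_m(J_Q)+Cw^{m-1}J_Q .
\end{equation}
Here $C$ depends only on $d$, and $C=1$ for $d=2$.

For $l\ge0$ cut the shell $4^l\le|x|_\infty<4^{l+1}$ into cubes of side $2^l$. There are at most $C2^{lm}$ of them, and $J_Q\le\tau4^{-lm\beta}$. Each summand of $g_m(J(x))$ is an average of indicator functions of balls centred at the origin, and the boundary of such a ball meets at most $C2^{l(m-1)}$ of these cubes. Hence the sum of \eqref{eq:cube} over the shell exceeds the integral of $\omega g_m(J)$ over the shell by at most $C\tau4^{l(m(1-\beta)-1/2)}$. If $m(1-\beta)\le1/4$, we can sum over $l$. Since $g_m(J)\ge cJ-1$ with $c=c(d)>0$, we find
$$
R_0(\La)-C_0^{cl}\La^p\le C(1+\tau)-\omega\int_{Q_0}g_m(J)\,dx\le C'(1+\tau)-\frac{c'\,\tau}{1-\beta},
$$
where $C'$ and $c'>0$ depend only on $d$. By \eqref{eq:gap} we may assume $\La\ge7/5$, so that $\tau\ge3^{-d}$. The right side is then negative if $\nu$ is close enough to one.

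Now let $d=2$ and $\nu\le11/10$. Here $\omega=1$ and $g_1=g$. We cut at the points $\pm x_i$, where $x_i=i(i+1)/2$, $i\ge1$, and put $J_i=J(x_i)$. The first five terms of $S=\sum_ix_i^{-\beta}$ add up to less than $1.78$. The rest is at most $\int_{11/2}^\infty(t^2/2)^{-10/11}dt<0.57$. So $S\le2.35$. The cell $(x_i,x_{i+1})$ has length $i+1$, and summation by parts gives
\begin{align*}
\sum_i(i+1)g(J_i)-\int_1^\infty g(J)\,dx&\le\sum_i(i+1)\big(g(J_i)-g(J_{i+1})\big)\\
&=g(J_1)+\sum_ig(J_i)\le\frac\pi4(1+S)\tau .
\end{align*}
The count in \eqref{eq:centre} is $\lceil J_0\rceil+\lceil\frac{\sqrt3}2J_0\rceil$ with $J_0\le2\tau$. By \eqref{eq:h} we have $\int_{-1}^1g(J)\,dx\ge\frac{11\pi}2\tau-2$. Altogether
$$
R_0(\La)-c_\nu\La^p\le4+\Big(2+\sqrt3+2S+\frac\pi2(1+S)-\frac{11\pi}2\Big)\tau\le4-\frac72\tau .
$$
This settles the case $\tau\ge8/7$.

For smaller $\tau$ we use $\zeta(\nu)>10$ and $b(\nu)>0.77$, so that $c_\nu\La^p=2\zeta(\nu)b(\nu)\tau^\nu>15.4\,\tau^\nu$. If $1<\tau<8/7$, only the central cell and its two neighbours contribute, and $R_0(\La)\le5+2+2$. If $\tau\le1$, only the central cell contributes, and $R_0(\La)\le4$. In that case $\La\ge7/5$ gives $\tau^\nu=\frac12(4\La/\pi^2)^p>0.27$, hence $c_\nu\La^p>4$.
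\end{proof}

\subsection{Arbitrary exponents in the plane}

From now on $d=2$, and $\gamma$ denotes Euler's constant. In the next theorem we also allow $\nu=1$.

\begin{thm}\label{thm:two}
For every $\nu>1$ there is a constant $C$ such that for all $\La>0$
$$
R_0(\La)\le c_\nu\La^{(1+\nu)/2}-|c_{1/\nu}|\,\La^{(1+1/\nu)/2}+C\sqrt\La\,\ln(2+\La).
$$
For $\nu=1$ and all $\La>0$ we have
$$
R_0(\La)\le\frac1\pi\La\ln\La-\frac2\pi(\ln\pi-\gamma)\La+C\sqrt\La\,\ln(2+\La).
$$
\end{thm}

\begin{rem}
For $\nu=1$ the leading term is the asymptotic one \cite{Sim83}. In \cite[Theorem 3.4 and Corollary 3.5]{GW11} it is reached for $\sigma\ge3/2$, while for $\sigma=0$ it carries the factor $(5/3)^{3/2}$.
\end{rem}

Proposition \ref{pro:phase} requires a potential with bounded derivative. To obtain one, we straighten each horn conformally. Fix $\beta>0$ and put
$$
\alpha=1+\beta,\qquad\kappa=\beta/\alpha,\qquad\xi_0(w)=(2\alpha w/\pi)^{1/\alpha}.
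$$
By an end of the horn $\{x>1,\ |y|<x^{-\beta}\}$ we mean the part to the right of a smooth cross-cut. Constants may now depend on $\beta$.

\begin{lem}\label{lem:conf}
For large $s_0$ there is a conformal map $\Phi$ from the half-strip $\{w=s+i\eta:\ s>s_0,\ |\eta|<\pi/2\}$ onto an end $\mathcal H$ of the horn, smooth up to the boundary, such that $\re\Phi=\xi_0(s)(1+O(s^{-2}))$ and $\rho=|\Phi'|$ satisfies
\begin{equation}\label{eq:rho}
\rho=\xi_0'(s)\big(1+O(s^{-2})\big),\qquad\partial_s\ln\rho=-\frac\kappa s+O(s^{-3}),\qquad\partial_\eta^2\ln\rho<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $F(z)=\frac\pi{2\alpha}\big(z^\alpha+\frac{\beta(1-\beta)}6z^{-\alpha}\big)$. The binomial series gives $\im F(x+ix^{-\beta})=\pi/2+O(x^{-4\alpha})$, and it may be differentiated termwise. So $F$ maps an end of the horn conformally onto $\{t+iu:\ t>t_0,\ |u|<\pi/2+\omega(t)\}$, where $\omega$ and its derivatives are $O(t^{-4})$.

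For large $t_0$ the function $t^{-4}(4-u^2)$ is positive and superharmonic on this set. With it as a barrier we obtain a harmonic function of size $O(t^{-4})$, odd in $u$, which equals $-\omega$ on the upper boundary. By Schauder estimates its derivatives are $O(t^{-4})$ as well. It is the imaginary part of a holomorphic function $H$ vanishing at infinity. The map $\mathrm{id}+H$ sends the two boundary curves into the lines $\eta=\pm\pi/2$, and its derivative is $1+O(t^{-4})$. Hence it has an inverse $\mathrm{id}+\tilde H$ on a half-strip, where $\tilde H=O(s^{-3})$ and the derivatives of $\tilde H$ are $O(s^{-4})$.

Put $\Phi=F^{-1}\circ(\mathrm{id}+\tilde H)$. The quotient $F^{-1}(w)/\xi_0(w)$ is a convergent power series in $w^{-2}$ with constant term $1$. Therefore $\Phi=\xi_0(1+O(s^{-2}))$, and the $n$-th derivative of $\log\Phi'-\log\xi_0'$ is $O(s^{-2-n})$ for $n=0,1,2$. Since $\log\xi_0'=\mathrm{const}-\kappa\log w$, all claims follow. In particular, $\partial_\eta^2\ln\rho=-\kappa s^{-2}+O(s^{-4})$.
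\end{proof}

\begin{lem}\label{lem:end}
Fix a large $s_0$. Let $N_{\mathcal H}$ be the number of eigenvalues below $k^2$ on $\mathcal H$, with the Neumann condition on the cross-cut and the Dirichlet condition elsewhere. Then for $k\ge2$ and all sufficiently large $X$
$$
N_{\mathcal H}\le\frac{k^2}{4\pi}\,|\mathcal H\cap\{x<X\}|+\frac k\pi\int_0^Xh\Big(\frac{2k}\pi x^{-\beta}\Big)dx+Ck\ln k .
$$
\end{lem}

\begin{proof}
Since $h(\mu)=-\pi\mu/4$ for $\mu\le1$, the right side does not depend on $X$ once $X$ is large. On the half-strip the form is $\iint(|u_s|^2+|u_\eta|^2-q|u|^2)$ with $q=k^2\rho^2$.

We first remove the Neumann condition by the IMS formula. Let $\vartheta(s)=\vartheta_0(k(s-s_0))$, where $\vartheta_0$ is smooth, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. Splitting $u$ into $u\cos\vartheta$ and $u\sin\vartheta$ adds $U=(\vartheta')^2\le Ck^2$ to $q$. The first piece lives on the collar $s_0<s<s_0+1/k$ and contributes $O(k)$ eigenvalues. The second piece vanishes at $s_0$.

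Let $V(s)$ be the compression of $\partial_\eta^2+q+U$ to the first $n$ Dirichlet modes in $\eta$, with eigenvalues $v_j(s)$. By density, it suffices to bound the Dirichlet count for $-d^2/ds^2-V$ on $(s_0,b)$ uniformly in $n$ and $b$. By \eqref{eq:rho}, $-\partial_sq$ is comparable to $k^2s^{-1-2\kappa}$. So Proposition \ref{pro:phase} applies with
$$
\delta=\delta_1+\delta_2,\qquad\delta_1=C_1(k^2s^{-1-2\kappa})^{1/3},\qquad\delta_2=\frac{C_1}{s-s_0+1/k},
$$
where $C_1\ge1$ is large. Note that $|\delta_1'|\le\delta_1\delta_2$ and $|\delta_2'|\le\delta_2^2$.

Consider the error term. We have $|v_j|\ge j^2/2$ if $j\ge C_2k$, and also if $s\ge S=C_2k^{1/\kappa}$, for a suitable $C_2$. As $\int_{s_0}^\infty\delta^3\le Ck^2$ and $\int_S^\infty\delta^3\le C$, these ranges contribute $O(k)$. For $j<C_2k$ and $s<S$ we use
$$
\frac{\delta^3}{|v_j|+\delta^2}\le4\delta_2+\frac{4\delta_1^3}{|v_j|+\delta^2}.
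$$
The first term has integral $O(\ln k)$. The second has integral $O(1)$ over the collar. Outside the collar $v_j$ is decreasing with $\delta_1^3\le-Cv_j'$, while $\delta\ge1/S$ and $|v_j|\le Ck^2$. So this integral is $O(\ln k)$ too. The total error is $O(k\ln k)$.

In the main term the collar contributes $O(k)$. Let $\bar\rho(s)^2$ be the mean of $\rho^2$ in $\eta$. By \eqref{eq:rho} we can apply Lemma \ref{lem:trace} with $\mu=k\bar\rho$ and $\eps=Cs^{-2}$. Since $\int\bar\rho\,s^{-1}ds<\infty$, we obtain for all large $b$
$$
N_{\mathcal H}\le\frac{k^2}4\int_{s_0}^b\bar\rho^2\,ds+\frac k\pi\int_{s_0}^bh(k\bar\rho)\,\bar\rho\,ds+Ck\ln k .
$$
Define $\xi(s)$ by $\bar\rho=\frac2\pi\xi^{-\beta}$. Since $\xi_0'=\frac2\pi\xi_0^{-\beta}$, \eqref{eq:rho} shows that $\xi=\xi_0(1+O(s^{-2}))$ and $\xi'=\bar\rho\,(1+O(s^{-2}))$. As $|h|\le1$, the second term equals $\frac k\pi\int_0^{\xi(b)}h(\frac{2k}\pi x^{-\beta})\,dx+O(k)$. Finally, $\pi\int_{s_0}^b\bar\rho^2ds$ is the area of the image of $\{s<b\}$. It differs from $|\mathcal H\cap\{x<\xi(b)\}|$ by $O(\xi(b)^{1-\beta}b^{-2})$, which tends to zero as $b\to\infty$.
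\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{eq:gap}, which also holds for $\nu=1$, and by enlarging $C$, we may assume $k=\sqrt\La\ge2$. We cut off the four ends of $\Omega_\nu$ by Neumann conditions. Two of them have $\beta=1/\nu$ and two have $\beta=\nu$. What remains is a fixed bounded, piecewise smooth domain $\Omega^0$ whose corners are right angles. By Courant's theorem \cite[Chapter VI, \S5]{CH53}, it has at most $k^2|\Omega^0|/(4\pi)+Ck\ln k$ Neumann eigenvalues below $k^2$. With $K=2k/\pi$, Lemma \ref{lem:end} gives for all large $X$ and $X'$
\begin{multline}\label{eq:sum}
R_0(k^2)\le\frac{k^2}{4\pi}\,|\Omega_\nu\cap\{|x|<X,\ |y|<X'\}|\\
+K\int_0^Xh(Kx^{-1/\nu})\,dx+K\int_0^{X'}h(Ky^{-\nu})\,dy+Ck\ln k .
\end{multline}

Let $\nu>1$ and $X'\to\infty$. The first two terms combine to $K\int_0^\infty g(Kx^{-1/\nu})\,dx=c_\nu k^{1+\nu}$. For $0<a<1$ we have $\zeta(a)=a\int_0^\infty(\lfloor t\rfloor-t)t^{-a-1}dt$ and $\int r^a\,d\varpi=b(a)$. By \eqref{eq:h} with $a=1/\nu$, the third term therefore tends to $\zeta(a)b(a)K^{1+a}=c_{1/\nu}k^{1+1/\nu}$.

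For $\nu=1$ take $X'=X$, so that the area is $4+8\ln X$. From \eqref{eq:h}, $\int_0^1(\lfloor1/t\rfloor-1/t)\,dt=\gamma-1$ and $\int_0^1\sqrt{1-r^2}\,\ln r\,dr=-\frac\pi8(1+2\ln2)$ we get
$$
\int_0^Th(1/t)\,dt=\frac\pi4\Big(\gamma-\frac12-\ln2T\Big),\qquad T\ge1 .
$$
With $T=X/K$ the first three terms of \eqref{eq:sum} add up to $\frac{2k^2}\pi(\ln(k/\pi)+\gamma)$.
\end{proof}

We can now lower the order $3/2$. A similar combination of a negative second term with compactness was used for convex domains by Frank and Larson \cite{FL26}.

\begin{cor}\label{cor:below}
Let $d=2$ and $\nu>1$. There is $\La_0$ such that $R_\sigma(\La)\le C_\sigma^{cl}\La^{\sigma+p}$ for all $0\le\sigma\le3/2$ and $\La\ge\La_0$. Moreover, $\sigma_*(\nu)<3/2$.
\end{cor}

\begin{proof}
Put $p'=(1+1/\nu)/2>1/2$. By Theorem \ref{thm:two} there are $A,c>0$ with $R_0(t)-c_\nu t^p\le A-ct^{p'}$ for all $t>0$. By \eqref{eq:al},
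$$
R_\sigma(\La)-C_\sigma^{cl}\La^{\sigma+p}\le\La^\sigma\Big(A-c\,\frac{\Gamma(\sigma+1)\Gamma(p'+1)}{\Gamma(\sigma+p'+1)}\La^{p'}\Big),
$$
which proves the first claim.

Next, \eqref{eq:main} is strict for $\sigma=3/2$. This is clear for $\La\le\lambda_1$. For $\La>\lambda_1$ we add a small bump to $\Omega_\nu$ far out along the $x$-axis, so that the affected sections remain intervals shorter than $\pi/\sqrt\La$. This leaves the right side of \eqref{eq:slice} unchanged. It strictly lowers $\lambda_1$ and raises no eigenvalue, so the left side strictly increases.

The function $R_\sigma(\La)/(C_\sigma^{cl}\La^{\sigma+p})$ is continuous on $[1,3/2]\times[\lambda_1,\max(\La_0,\lambda_1)]$ and less than $1$ for $\sigma=3/2$. Hence it is less than $1$ on this range of $\La$ for some $\sigma<3/2$.
\end{proof}

\section{Bounds governed by the ground state}\label{sec:ground}

We stay in the plane and show that the restriction on $\nu$ in Theorem \ref{thm:polya} cannot be dropped, not even for $\sigma=1$.

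\subsection{Failure of the semiclassical bound}

\begin{thm}\label{thm:fail}
For $\nu\ge9/4$ we have $c_\nu\lambda_1^p<1$, so that \eqref{eq:main} fails for $\sigma=0$. Moreover,
\begin{equation}\label{eq:limsup}
\limsup_{\nu\to\infty}c_\nu\lambda_1^p\le\Big(\frac{e^{1-\gamma}}{4\pi}\Big)^{1/2}<0.349,
\end{equation}
and for all sufficiently large $\nu$ the bound \eqref{eq:main} fails for every $\sigma\le11/10$.
\end{thm}

\begin{proof}
Suppose that $\|u_x\|^2\le T_x\|u\|^2$ and $\|u_y\|^2\le T_y\|u\|^2$ on an $r$-dimensional subspace of $H_0^1(\Omega_\nu)$. The maps $(x,y)\mapsto(t^\nu x,y/t)$ preserve $\Omega_\nu$, so $\lambda_r\le t^{-2\nu}T_x+t^2T_y$ for all $t>0$. We minimize in $t$ and use Watson's inequality $\Gamma(p+\frac12)/\Gamma(p+1)\le(p+\frac14)^{-1/2}$. This gives
\begin{equation}\label{eq:trial}
c_\nu\lambda_r^p\le\zeta(\nu)P(\nu)\,T_x^{1/2}\Big(\frac{4T_y}{\pi^2}\Big)^{\nu/2},\qquad
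P(\nu)^2=\frac2\pi\,\frac{2\nu+2}{2\nu+3}\Big(1+\frac1\nu\Big)^\nu .
\end{equation}
The function $P$ increases to $\sqrt{2e/\pi}<1.316$.

Let $G$ be a standard normal variable with density $\chi^2$. For $x_0>0$ put $f(x)=\max(|x|,x_0)^{-1/\nu}$ and
$$
u(x,y)=\chi(x)f(x)^{-1/2}\cos\frac{\pi y}{2f(x)}\quad\text{for }|y|<f(x),
$$
and $u=0$ otherwise. Then $\|u\|=1$, and we can take $r=1$ with
$$
T_x=\frac14+\frac1{\nu^2}\Big(\frac{\pi^2}{12}+\frac14\Big)\E\big[G^{-2};\,|G|>x_0\big],\qquad
\frac{4T_y}{\pi^2}=\E\max(|G|,x_0)^{2/\nu}.
$$

For $x_0=3/5$ we have $\E[G^{-2};\,|G|>x_0]<0.563$ and $\E\max(|G|,x_0)<0.938$. By Jensen's inequality the last factor in \eqref{eq:trial} is less than $0.938$ for $\nu\ge2$. Hence $c_\nu\lambda_1^p$ is at most
\begin{align*}
1.47\cdot1.137\cdot0.608\cdot0.938&<0.96\qquad\text{for }9/4\le\nu\le5/2,\\
1.342\cdot1.316\cdot0.589\cdot0.938&<0.98\qquad\text{for }\nu\ge5/2 .
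\end{align*}

To get \eqref{eq:limsup}, let first $\nu\to\infty$ and then $x_0\to0$, and use $\E\ln|G|=-(\gamma+\ln2)/2$. Finally, at $\La=\lambda_1(1+\sigma/p)$ we have
$$
\frac{R_\sigma(\La)}{C_\sigma^{cl}\La^{\sigma+p}}\ge\frac{(\La-\lambda_1)^\sigma}{C_\sigma^{cl}\La^{\sigma+p}}
=\frac{(\sigma/e)^\sigma}{\Gamma(\sigma+1)}\,\frac{1+o(1)}{c_\nu\lambda_1^p},\qquad\nu\to\infty .
$$
For $\sigma=11/10$ the first factor exceeds $0.353$, so the ratio is larger than $1$ for large $\nu$. By \eqref{eq:al} the bound then fails for all smaller $\sigma$ as well.
\end{proof}

\subsection{The best constant for large exponents}

\begin{thm}\label{thm:large}
There is $\nu^*$ such that for $\nu\ge\nu^*$ we have $\lambda_r\ge r^{1/p}\lambda_1$ for all $r\in\N$. Equivalently,
$$
R_0(\La)\le(\La/\lambda_1)^p\qquad\text{for all }\La>0 .
$$
\end{thm}

\begin{rem}
The constant is optimal, as one sees by letting $\La$ decrease to $\lambda_1$. The proof refines Laptev's passage from Riesz means to the counting function \cite{Lap97}, which was used in \cite{GW11}, by keeping track of the position of the lower eigenvalues.

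Theorems \ref{thm:polya} and \ref{thm:large} show that the best constant in $R_0(\La)\le C\La^p$ equals $\max(c_\nu,\lambda_1^{-p})$ for $\nu\le11/10$ and for $\nu\ge\nu^*$. We expect this formula to hold for all $\nu>1$, but we have not proved it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:large}]
On the square $(-1,1)^2\subset\Omega_\nu$ take the first $i$ Dirichlet modes in $x$ times the first mode in $y$. Then \eqref{eq:trial} applies with $T_x=\pi^2i^2/4$ and $T_y=\pi^2/4$. Since $\sqrt{\pi e/2}<2.07$, and in view of \eqref{eq:limsup}, we have for large $\nu$
$$
c_\nu\lambda_1^p\le0.35,\qquad c_\nu\lambda_i^p\le2.1\,i\quad\text{for all }i\in\N .
$$

Suppose that $\lambda_r^p<r\lambda_1^p$ for some $r\ge2$, and define $L$ by $c_\nu L^p=0.35\,r$. Then $\lambda_i\le Le^{-\ell_i/p}$ for $1\le i\le r$, where
$$
\ell_1=\ln r,\qquad\ell_i=\Big(\ln\frac r{6i}\Big)_+\quad\text{for }i\ge2 .
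$$
We have $\sum\ell_i^2\le Cr$ with an absolute constant, and we claim that $\sum\ell_i\ge5r/36$. For $r\le6$ this follows from $\ln r\ge5r/36$. For $t=r/6>1$ we have
$$
\sum_i\ell_i\ge\ln6+\int_1^t\ln\frac tx\,dx=t-1-\ln\frac t6\ge\frac{5t}6 .
$$

Put $\La=L(1+\frac3{2p})$. By convexity,
$$
(\La-\lambda_i)^{3/2}\ge\Big(\frac{3L}{2p}\Big)^{3/2}\Big(1+p\Big(1-\frac{\lambda_i}L\Big)\Big)\ge\Big(\frac{3L}{2p}\Big)^{3/2}\Big(1+\ell_i-\frac{\ell_i^2}{2p}\Big).
$$
We sum over $i\le r$, apply \eqref{eq:main} with $\sigma=3/2$, and divide by $r(3L/2p)^{3/2}$. This gives
$$
1+\frac5{36}-\frac C{2p}\le0.35\,\Big(\frac{2p}3\Big)^{3/2}\,\frac{\Gamma(\frac52)\Gamma(p+1)}{\Gamma(p+\frac52)}\Big(1+\frac3{2p}\Big)^{p+3/2}.
$$
Neither side depends on $r$. As $p\to\infty$ the left side tends to $41/36>1.138$, and the right side tends to $0.35\,\Gamma(\frac52)(2e/3)^{3/2}<1.136$. So no such $r$ exists when $\nu$ is large.
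\end{proof}

\end{document}
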